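# A short proof of the distance formula for the Catlin-type metric on finite type domains in $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Pu and Wang determined the Catlin-type distance of a smoothly bounded pseudoconvex domain of finite type in $\mathbb C^2$ up to an additive constant, and deduced Gromov hyperbolicity. We prove both results directly from the definitions, using only calculus. The lower bound comes from integrating one differential inequality in a single coordinate chart. Pseudoconvexity is needed only to pass to the Kobayashi metric.

## 1. Introduction

Let $\Omega\subset\mathbb C^2$ be a bounded domain with smooth boundary of finite type at most $m$. Let $\delta$ be the distance to the boundary, $F$ the Catlin-type metric, $d_F$ its distance, and $D$ the pseudodistance defined by Catlin's polydiscs. The definitions, recalled in §2, are those of [LPW], where $F$ is written $\widetilde K$. We write $a\vee b=\max\{a,b\}$.

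**Theorem 1.** *There is a constant $C$ such that, for all $x,y\in\Omega$,*
$$
\left|\,d_F(x,y)-2\log\frac{D(x,y)+\delta(x)\vee\delta(y)}{\sqrt{\delta(x)\delta(y)}}\,\right|\le C .
$$

**Theorem 2.** *The space $(\Omega,d_F)$ is proper, geodesic and Gromov hyperbolic. If $\Omega$ is pseudoconvex, the same holds for the Kobayashi distance.*

For pseudoconvex $\Omega$, Theorem 1 is the main theorem of Li, Pu and Wang [LPW, Theorem 1.2]. Theorem 2 comprises their Theorems 1.1 and 1.3.

### Previous proofs

Balogh and Bonk [BB] proved a formula of this kind for strongly pseudoconvex domains, and H. Wang [W] proved one for convex domains of finite type. In $\mathbb C^2$, Herbort [H] estimated the invariant distances up to multiplicative constants. Liu, Pu and H. Wang [LiuPW] obtained additive bounds for $d_F$, with $|x-y|^m$ in place of $D$ in the lower bound and $|x-y|$ in the upper bound.

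The proof of Theorem 1 in [LPW], the only one we know, uses:

- Herbort's bounded holomorphic functions and his main distance estimate;
- the upper bound of [LiuPW];
- the engulfing property of the polydiscs, and a chain inequality for a small power of $D$;
- the dyadic decomposition of curves from [BB], with its case analysis.

Hyperbolicity of the Kobayashi distance on these domains was first proved by Fiacchi [F], by scaling. Two shorter routes have appeared since [LPW], and both apply to other classes of domains as well.

T. Wang and Zimmer [WZ] derive hyperbolicity from an expansion property of the metric near the boundary, using the isoperimetric characterization of hyperbolicity. Guo and H. Wang [GW] show that the Kobayashi metric weighted by a small power of $\delta$ defines a uniform space, and then apply a theorem of Bonk, Heinonen and Koskela [BHK]. For convex domains they also deduce from hyperbolicity an additive formula in terms of the weighted distance. Neither route involves $D$, so neither gives Theorem 1.

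### What is new

The contribution is the proof, which also removes pseudoconvexity from Theorem 1. It rests on two observations.

1. The function $\log\delta$, truncated away from the boundary, is $1$-Lipschitz for $F$. Along any curve, this bounds $\int\delta^{1/m}ds$ by an explicit exponential integral (Lemma 4). This replaces the dyadic decomposition. Because it applies before hyperbolicity is known, it also replaces the general hyperbolicity theorems used in [WZ] and [GW].
2. The $m$-th root of the gauge of the polydiscs centred at one fixed point, suitably truncated, is Lipschitz for $\delta^{1/m}F$ (inequality (9)). Thus we never compare polydiscs with different centres, and we need no bounded holomorphic functions.

The proofs of Theorem 1 and of the hyperbolicity of $d_F$ quote no estimate from the literature. Even the quasi-triangle inequality for $D$ is not used. Catlin's estimate of the Kobayashi metric and the quasi-isometry invariance of hyperbolicity enter only in the last assertion of Theorem 2.

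Several ideas are borrowed, and we prove what we need of them. The path in Lemma 5 and the four-point argument follow [BB]. Lemma 3(b) is the expansion property of [WZ]. Weighted lengths and the lifting of curves to a given height appear in [GW], in the spirit of [BHK]. Integration of exponential decay along geodesics or almost-geodesics is familiar from [BHK] and [BZ]. Lemma 7 is a version of the computations in [C, §1], obtained here by the usual rescaling.

## 2. Definitions

Write $\Omega=\{r<0\}$, with $r$ smooth on $\mathbb C^2$ and $dr\ne0$ on $\partial\Omega$. Put $\alpha=1/m$. We extend $\delta$ to the signed distance, negative outside $\overline\Omega$.

Near $\partial\Omega$, let $\pi(z)$ be the nearest boundary point, and let $\nu(z)=\nabla\delta(z)$ be the inner unit normal at $\pi(z)$. A vector at $z$ splits as $X=X_N+X_H$ into its complex normal and complex tangential parts at $\pi(z)$.

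**The metric.** For a nonvanishing smooth $(1,0)$ vector field $Z$ with $Zr=0$, put
$$
C_l^Z=\max_{j,k\ge1,\ j+k=l}\big|Z^{j-1}\bar Z^{k-1}\,\partial\bar\partial r(Z,\bar Z)\big| .
$$
The type of $\xi\in\partial\Omega$ is the least $l$ with $C_l^Z(\xi)\neq0$.

Cover $\partial\Omega$ by finitely many neighbourhoods $U_i$ of boundary points of types $m_i\le m$. On $U_i$ let $L_i=\partial_{z_1}-(r_{z_1}/r_{z_2})\partial_{z_2}$, interchanging the coordinates if necessary. The $U_i$ are small enough that $L_i$ is defined and $C^{L_i}_{m_i}>0$ on $\overline{U_i}$.

A *Catlin-type metric* is a Finsler metric $F$ on $\Omega$ that is comparable to $|X|$ on compact sets and is given near $\partial\Omega$ by
$$
F(z,X)=\frac{|X_N|}{\delta(z)}+|X_H|\max_{i:\,z\in U_i}\sum_{l=2}^{m_i}\left(\frac{C_l^{L_i}(z)}{\delta(z)}\right)^{1/l}. \tag{1}
$$
Curves are piecewise $C^1$. We write $ds=F(\gamma,\gamma')\,dt$, and $d_F(x,y)$ is the infimum of $\int_\gamma ds$ over curves in $\Omega$ from $x$ to $y$.

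**The pseudodistance.** Let
$$
L=-r_{z_2}\partial_{z_1}+r_{z_1}\partial_{z_2},\qquad C_l=C_l^L .
$$
For $x$ in a neighbourhood $U$ of $\partial\Omega$, take the affine coordinates $v_1=2\,\partial r_x(z-x)$ and $v_2=\langle z-x,L(x)\rangle$. In these, $r=r(x)+\operatorname{Re}v_1+O(|v|^2)$. Catlin's coordinates are
$$
w=\Phi_x(z)=\Big(v_1+\sum_{k=2}^m c_k(x)v_2^k,\ v_2\Big),
$$
where $c_2,\dots,c_m$ are chosen successively to remove the pure terms $\operatorname{Re}(cw_2^k)$ from the Taylor expansion of $r$. Thus
$$
r\circ\Phi_x^{-1}(w)=r(x)+\operatorname{Re}w_1+\sum_{k=2}^mP_{x,k}(w_2)+O\big(|w_2|^{m+1}+|w||w_1|\big), \tag{2}
$$
where $P_{x,k}$ is a real homogeneous polynomial of degree $k$ without pure terms.

The map $\Phi_x$ is a polynomial automorphism of $\mathbb C^2$ with constant Jacobian determinant $2|L(x)|^2$. Its coefficients and those of its inverse depend smoothly on $x$. By the standard equivalence of the definitions of type ([BG], [C, §1]), the type of $\xi\in\partial\Omega$ is also the least $k$ with $P_{\xi,k}\ne0$.

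With $\|P\|=\max_{|\zeta|=1}|P(\zeta)|$ and $w=\Phi_x(z)$, put
$$
\tau(x,h)=\min_{2\le k\le m}\Big(\frac h{\|P_{x,k}\|}\Big)^{1/k},\qquad
G_x(z)=|w_1|\vee\max_{2\le k\le m}\|P_{x,k}\|\,|w_2|^k .
$$
Then $G_x$ is the gauge of Catlin's polydiscs:
$$
G_x(z)\le h\iff |w_1|\le h\ \text{ and }\ |w_2|\le\tau(x,h).
$$

Fix $R>0$. For $x,y\in U$, set $D(x,y)=\min\{G_x(y),|x-y|\}$ if $|x-y|<R$, and $D(x,y)=|x-y|$ otherwise. If $x$ or $y$ lies outside $U$, set $D(x,y)=1$ for $x\ne y$ and $D(x,x)=0$.

**Conventions.** Fix $0<\varepsilon<1$ so small that the closure of the collar $\mathcal N=\{|\delta|<\varepsilon\}$ lies in $U$, in $\bigcup U_i$, and in a tubular neighbourhood of $\partial\Omega$. We also require that (1) hold on $\mathcal N\cap\Omega$, and that on $\mathcal N$
$$
|r|\asymp|\delta|,\qquad |L|\asymp1,\qquad \max_{2\le l\le m}C_l\asymp1,\qquad \max_{2\le k\le m}\|P_{x,k}\|\asymp1 .
$$
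The last two conditions express finite type. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on these fixed data and on any constants in the hypotheses of the statement at hand.

Finally, put
$$
T(x,y)=\sqrt{\delta(x)\delta(y)}\;e^{d_F(x,y)/2},\qquad H(x,y)=D(x,y)+\delta(x)\vee\delta(y).
$$
Theorem 1 says exactly that $T\asymp H$.

## 3. The metric at height $h$

We treat the height in (1) as a free parameter. For $z\in\mathcal N$ and $0<h\le1$, let
$$
S(z,h)=\sum_{l=2}^m\Big(\frac{C_l(z)}h\Big)^{1/l},\qquad
F_h(z,X)=\frac{|\partial r_z(X)|}{h}+S(z,h)\,|X| .
$$
Note that $1\lesssim S(z,h)\lesssim1/h$.

**Lemma 3.**

(a) *$F(z,X)\asymp F_{\delta(z)}(z,X)$ for $z\in\mathcal N\cap\Omega$.*

(b) *If $t\lesssim h$, then $h^\alpha F_h\lesssim t^\alpha F_t$. In particular, $F_t\asymp F_h$ if $t\asymp h$.*

(c) *If $|z'-z|\lesssim h$ and $|X'-X|\lesssim h|X|$, then $F_h(z',X')\lesssim F_h(z,X)$.*

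*Proof.* (a) On $\overline{U_i}$, the field $L_i$ is a smooth nonvanishing multiple of $L$. The Leibniz rule gives $C_l^{L_i}\lesssim\sum_{k\le l}C_k^L$, and likewise with $L$ and $L_i$ interchanged. We have $b^{1/l}\le1+b^{1/k}$ for $b\ge0$ and $k\le l$. Hence $\sum_{l=2}^m(C_l^{L_i}/\delta)^{1/l}$ and $S(z,\delta)$, both of which are $\gtrsim1$, are comparable.

In the first sum, the terms with $l>m_i$ are $O(\delta^{-1/m_i})$, so they are dominated by the term $l=m_i$. Thus
$$
F\asymp|X_N|/\delta+S(z,\delta)|X_H|.
$$
Since $S\lesssim1/\delta$, we may replace $|X_H|$ by $|X|$. Finally,
$$
|X_N|\asymp|\partial r_{\pi(z)}(X)|=|\partial r_z(X)|+O(\delta|X|),
$$
and the error is absorbed because $S\gtrsim1$.

(b) As a function of $h$, the quantity $h^\alpha F_h(z,X)$ is a sum of nonnegative multiples of powers of $h$ with exponents in $[-1,0]$.

(c) The functions $C_l$ are Lipschitz, so $S(z',h)\le S(z,h)+O(1)$. Also $|\partial r_{z'}(X')|\le|\partial r_z(X)|+O(h|X|)$. Again $S\gtrsim1$ absorbs the errors. ∎

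## 4. Two estimates for curves, and hyperbolicity

For $x,y\in\Omega$ define
$$
q(x,y)=\inf_\gamma\Big(\max_\gamma\delta^\alpha+\int_\gamma\delta^\alpha\,ds\Big),
$$
where the infimum is over curves in $\Omega$ from $x$ to $y$. The function $q$ is symmetric, and it satisfies the triangle inequality by concatenation of curves. Also $q(x,y)\ge(\delta(x)\vee\delta(y))^\alpha$.

**Lemma 4.** *$q\lesssim T^\alpha$.*

*Proof.* Let $\eta=\min\{\delta,\varepsilon\}$, so that $\eta\asymp\delta$ on $\Omega$. On $\mathcal N\cap\Omega$, formula (1) gives $|d\delta(X)|\le|X_N|\le\delta F(z,X)$. Hence $\log\eta$ is $1$-Lipschitz with respect to $F$-arclength along every curve in $\Omega$.

Let $\gamma$ join $x$ to $y$ and have length $\ell$. Put $M=\sqrt{\delta(x)\delta(y)}\,e^{\ell/2}$ and $s_0=\log(M/\delta(x))$. At arclength $s$ from $x$,
$$
\delta\asymp\eta\le\min\{\delta(x)e^{s},\ \delta(y)e^{\ell-s}\}=Me^{-|s-s_0|}.
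$$
Therefore
$$
\max_\gamma\delta^\alpha+\int_\gamma\delta^\alpha ds\lesssim M^\alpha\Big(1+\int_{\mathbb R}e^{-\alpha|s|}ds\Big)\lesssim M^\alpha .
$$
Take the infimum over $\gamma$. ∎

**Lemma 5.** (a) *$T\lesssim1$.*

(b) *Let $A\ge1$ and $0<h\le1$. Suppose that $x,y\in\Omega$ are joined by a curve $\sigma$ in $\mathcal N$, which may leave $\Omega$, such that*
$$
|\delta\circ\sigma|\le Ah,\qquad\int F_h(\sigma,\sigma')\,dt\le A .
$$
*Then $T(x,y)\lesssim h$, with a constant depending on $A$.*

*Proof.* By (1), a normal segment from height $t_1$ to height $t_2$, where $0<t_1\le t_2<\varepsilon$, has length exactly $\log(t_2/t_1)$.

(a) Move each of $x,y$ along the inner normal, if necessary, until it reaches the compact set $\{\delta\ge\varepsilon/2\}$. This set has finite $d_F$-diameter. Hence $d_F(x,y)\le-\log\delta(x)-\log\delta(y)+O(1)$.

(b) By (a), we may assume $3Ah<\varepsilon$. The lifted curve $\beta=\sigma+2Ah\,\nu(\sigma)$ satisfies
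$$
\delta\circ\beta=\delta\circ\sigma+2Ah\in[Ah,3Ah],\qquad|\beta-\sigma|\lesssim h,\qquad|\beta'-\sigma'|\lesssim h|\sigma'| .
$$
By Lemma 3, $F(\beta,\beta')\asymp F_h(\beta,\beta')\lesssim F_h(\sigma,\sigma')$, so $\beta$ has bounded length. Joining $x$ and $y$ to its ends by normal segments gives
$$
d_F(x,y)\le\log\frac{3Ah}{\delta(x)}+\log\frac{3Ah}{\delta(y)}+O(1).
$$
This is the claim. ∎

**Proposition 6.** *$T\asymp q^m$. Equivalently,*
$$
d_F(x,y)=2m\log q(x,y)-\log\delta(x)-\log\delta(y)+O(1). \tag{3}
$$

*Proof.* Put $h=(2q(x,y))^m$. By Lemma 4 it suffices to show $T(x,y)\lesssim h$, and by Lemma 5(a) we may assume $h<\varepsilon$. By the definition of $q$, some curve $\gamma$ from $x$ to $y$ has $\delta\le h$ throughout and $\int_\gamma\delta^\alpha ds\le h^\alpha$. Lemma 3(a),(b) gives
$$
\int F_h(\gamma,\gamma')\,dt\lesssim h^{-\alpha}\int_\gamma\delta^\alpha ds\le1 .
$$
Now apply Lemma 5(b). ∎

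**Proof of Theorem 2.** The length metric $d_F$ induces the Euclidean topology. Since $\log\eta$ is $1$-Lipschitz, $d_F$-bounded sets are relatively compact in $\Omega$. So the space is proper, and hence geodesic.

Given four points $x_1,\dots,x_4$, write $q_{ij}=q(x_i,x_j)$ and $d_{ij}=d_F(x_i,x_j)$. Then
$$
q_{12}q_{34}\le4\max\{q_{13}q_{24},\ q_{14}q_{23}\}.
$$
Indeed, by symmetry we may assume that $q_{13}$ is the least of the four numbers on the right. The triangle inequality then gives $q_{12}\le2q_{23}$ and $q_{34}\le2q_{14}$.

Take logarithms and use (3). The terms $\log\delta(x_i)$ cancel, leaving
$$
d_{12}+d_{34}\le\max\{d_{13}+d_{24},\ d_{14}+d_{23}\}+O(1).
$$
This is Gromov hyperbolicity.

Now let $\Omega$ be pseudoconvex, with Kobayashi metric $K$. Let $\xi$ be a boundary point of type $m_\xi$, say with $r_{z_2}(\xi)\ne0$, and put $Z=\partial_{z_1}-(r_{z_1}/r_{z_2})\partial_{z_2}$. Catlin's theorem [C, Theorem 1] states that, for $z\in\Omega$ near $\xi$ and $X=b_1Z+b_2\partial_{z_2}$,
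$$
K(z,X)\asymp\frac{|b_2|}{|r(z)|}+|b_1|\sum_{l=2}^{m_\xi}\Big(\frac{C_l^Z(z)}{|r(z)|}\Big)^{1/l}.
$$
Here $|b_2|\asymp|\partial r_z(X)|$ and $|b_1|+|b_2|\asymp|X|$. As in Lemma 3(a), the right side is comparable to $F_{\delta(z)}(z,X)$. By compactness, $K\asymp F$ on $\Omega$.

The Kobayashi distance, which is the length distance of $K$, is therefore bi-Lipschitz equivalent to $d_F$. In particular it is proper and geodesic. Hyperbolicity of geodesic spaces is invariant under quasi-isometries [BH, Theorem III.H.1.9], which completes the proof. ∎

## 5. One polydisc, and the proof of Theorem 1

On the polydisc of size $h$, the metric $F_h$ is comparable to the flat metric that makes this polydisc a unit bidisc.

**Lemma 7.** *There is $h_0\in(0,\varepsilon)$ with the following property. Let $x\in\mathcal N\cap\Omega$ and $z\in\mathbb C^2$ satisfy $\delta(x)\vee G_x(z)\le h\le h_0$. Then $z\in\mathcal N$, $|\delta(z)|\lesssim h$, and*
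$$
F_h(z,X)\asymp\frac{|W_1|}h+\frac{|W_2|}{\tau(x,h)},\qquad\text{where } W=\Phi_x'(z)X. \tag{4}
$$

*Proof.* Write $\tau=\tau(x,h)$. Since $\max_k\|P_{x,k}\|\asymp1$, we have $h^{1/2}\lesssim\tau\lesssim h^{1/m}$. Thus $|z-x|\lesssim h^{1/m}$, and $z\in\mathcal N$ if $h_0$ is small.

Use the coordinates $u=(w_1/h,\,w_2/\tau)$, in which $z$ lies in the closed unit bidisc. Regard $\hat r=(r-r(x))/h$ as a function of $u$, and put $p_k=h^{-1}\tau^kP_{x,k}$ and $p=\sum_kp_k$. By the definition of $\tau$, we have $\max_k\|p_k\|=1$. We claim that
$$
\hat r(u)=\operatorname{Re}u_1+p(u_2)+O(\tau)\quad\text{in the }C^m\text{ norm on the closed unit bidisc.} \tag{5}
$$

By Taylor's formula, the remainder in (2) is a finite sum of monomials multiplied by functions with uniformly bounded $C^m$ norms. Each monomial either has degree $m+1$ in $w_2,\bar w_2$, or is quadratic and contains $w_1$ or $\bar w_1$. Rescaling and dividing by $h$ produces a factor $\tau^{m+1}/h$, $\tau$ or $h$. Each of these is $O(\tau)$, which proves (5). In particular,
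$$
|\delta(z)|\asymp|r(z)|\le|r(x)|+O(h)\lesssim h.
$$

Define $\hat L$ and $\hat C_l$ from $\hat r$ in the coordinates $u$, just as $L$ and $C_l$ were defined from $r$. The expression $Lf=r_{z_1}f_{z_2}-r_{z_2}f_{z_1}$ is a Jacobian determinant. So the chain rule gives $L=(a/\tau)\hat L$, where $a=\det\Phi_x'=2|L(x)|^2\asymp1$ is independent of $z$. Hence $C_l=h(a/\tau)^l\hat C_l$, and
$$
S(z,h)=\frac a\tau\sum_{l=2}^m\hat C_l(u)^{1/l}. \tag{6}
$$

For the model function $\operatorname{Re}u_1+p(u_2)$, the field corresponding to $\hat L$ is $\frac12\partial_{u_2}-p_{u_2}\partial_{u_1}$. The quantities corresponding to $\hat C_l$ are therefore
$$
2^{-l}\max_{j,k\ge1,\ j+k=l}|\partial^j\bar\partial^kp(u_2)|,\qquad2\le l\le m .
$$
They cannot all vanish at one point. Otherwise the polynomial $\partial\bar\partial p$ would vanish identically, whereas $p$ is nonzero and has no pure terms. The pairs $(p,u_2)$ with $\max_k\|p_k\|=1$ and $|u_2|\le1$ form a compact set, so the largest of these quantities is $\asymp1$.

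Each $\hat C_l$ is a maximum of moduli of fixed polynomials in the derivatives of $\hat r$ of order at most $m$. By (5), it differs from its model value by $O(\tau)$. For small $h_0$, (6) therefore gives $S(z,h)\asymp1/\tau$.

Finally, put $V=(W_1/h,\,W_2/\tau)$. Since $|X|\asymp|W|$, we obtain
$$
\frac{\partial r_z(X)}h=\partial\hat r_u(V)=\big(\tfrac12+O(\tau)\big)V_1+O(1)V_2,\qquad
S(z,h)|X|\asymp\frac h\tau|V_1|+|V_2| .
$$
As $h\lesssim\tau$ and $\tau$ is small, these give $F_h(z,X)\asymp|V_1|+|V_2|$. ∎

**Proof of Theorem 1.** We must show that $T(x,y)\asymp H(x,y)$. Lemmas 4 and 5(a) give $\delta(x)\vee\delta(y)\lesssim T(x,y)\lesssim1$, and $H$ obeys the same bounds. So we may assume $x,y\in\mathcal N$. Fix $x$ and define
$$
J(z)=\min\{h_0,\ \delta(x)\vee G_x(z)\},\qquad z\in\Omega .
$$

The maps $\Phi_x$ and $\Phi_x^{-1}$ are uniformly Lipschitz on bounded sets, so $|x-y|^m\lesssim G_x(y)\lesssim|x-y|$. Hence $D(x,y)\asymp G_x(y)$, whether or not $|x-y|<R$. Moreover $\delta(y)\lesssim J(y)$: this follows from Lemma 7 if $J(y)<h_0$, and is trivial otherwise. All these quantities are bounded, so
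$$
H(x,y)\asymp J(y). \tag{7}
$$

*Upper bound.* We claim that
$$
T(x,y)\lesssim J(y). \tag{8}
$$
Put $h=J(y)$. If $h=h_0$, use Lemma 5(a). Otherwise consider the curve $\sigma(t)=\Phi_x^{-1}(t\,\Phi_x(y))$, $0\le t\le1$, from $x$ to $y$. Along it $G_x\le h$, and its velocity in the coordinates $w$ is $\Phi_x(y)$. By Lemma 7, it lies in $\mathcal N$ and satisfies $|\delta\circ\sigma|\lesssim h$ and $F_h(\sigma,\sigma')\lesssim1$. Lemma 5(b) gives (8).

*Lower bound.* Let $\gamma$ be any curve in $\Omega$ from $x$ to $y$. The function $J\circ\gamma$ is positive and Lipschitz. We claim that, almost everywhere,
$$
\Big|\frac d{dt}J(\gamma(t))^\alpha\Big|\lesssim\delta(\gamma(t))^\alpha\,F(\gamma(t),\gamma'(t)). \tag{9}
$$

Take an interior time $t$ at which $\gamma$ and $J\circ\gamma$ are differentiable. Put $z=\gamma(t)$, $X=\gamma'(t)$ and $h=J(z)$. If $h=h_0$, then $J\circ\gamma$ has a maximum at $t$, so its derivative vanishes.

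If $h<h_0$, let $w=\Phi_x(z)$, $W=\Phi_x'(z)X$ and $\tau=\tau(x,h)$. Then $|w_2|\le\tau$ and $\|P_{x,k}\|\tau^k\le h$. The definition of $G_x$ and (4) give
$$
|(J\circ\gamma)'(t)|\le|W_1|+\max_kk\|P_{x,k}\|\tau^{k-1}|W_2|
\le mh\Big(\frac{|W_1|}h+\frac{|W_2|}\tau\Big)\asymp hF_h(z,X).
$$
So the left side of (9) is $\lesssim h^\alpha F_h(z,X)$. Lemma 7 also gives $\delta(z)\lesssim h$, and then Lemma 3(a),(b) yields $h^\alpha F_h(z,X)\lesssim\delta(z)^\alpha F(z,X)$. This proves (9).

Since $J(x)\le\delta(x)$, integrating (9) gives
$$
J(y)^\alpha\lesssim\delta(x)^\alpha+\int_\gamma\delta^\alpha ds.
$$
Taking the infimum over $\gamma$ and applying Lemma 4, we get
$$
J(y)^\alpha\lesssim q(x,y)\lesssim T(x,y)^\alpha .
$$
Together with (7) and (8), this proves $T\asymp H$. ∎
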